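\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\qed}{\hfill$\square$\medskip}
\title{Solutions of the Einstein-Dirac Equation on Aspherical 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that every non-trivial circle bundle over a closed oriented surface of positive genus, and every Brieskorn homology sphere $\Sigma(2,3,p)$, carries infinitely many solutions of the Einstein-Dirac equation with non-zero eigenvalue. Their scalar curvature is non-positive and not constant.
\end{abstract}

{\small {\it Subj. Class.:} Differential Geometry.}

\section{Introduction}

The Einstein-Dirac equation on a 3-dimensional spin manifold asks for a Riemannian metric $g$, a spinor field $\psi$ and a real number $\lambda$ such that
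\begin{equation}\label{ED}
Ric-\tfrac12\,S\,g=\pm\tfrac14\,T_\psi ,\qquad D\psi=\lambda\psi .
\end{equation}
Here $S$ is the scalar curvature, $D$ is the Dirac operator, and
$$T_\psi(X,Y)=(X\cdot\nabla_Y\psi+Y\cdot\nabla_X\psi,\psi).$$
Taking the trace gives $S=\mp\lambda|\psi|^2$. We call a solution non-trivial if $\psi\not\equiv0$ and $\lambda\ne0$. On a closed manifold, $\lambda=0$ only leads to flat metrics with parallel spinors.

Kim and Friedrich [KimF] showed that, where $S\neq 0$, the system (\ref{ED}) is equivalent to their weak Killing equation. To our knowledge, the non-trivial closed examples in the literature are the following spaces and their quotients:
\begin{enumerate}
\item the round sphere $S^3$ with its Killing spinors;
\item the two non-Einstein Sasakian metrics on $S^3$ found in [KimF];
\item Friedrich's one-parameter family of left-invariant metrics on $S^3$ through these two metrics [F].
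\end{enumerate}
Friedrich [F] proved that there are no others with constant scalar curvature, and Belgun [B] proved that Sasakian solutions have constant scalar curvature. Kim [Kim] constructed local solutions. There is also an existence theory for the conformal problem, in which only the trace of the first equation in (\ref{ED}) is imposed (see [MM]).

We show that without the assumption of constant scalar curvature the equation is not confined to the sphere: it has solutions on infinitely many closed aspherical manifolds. By a Seifert manifold we mean a closed, connected, oriented 3-manifold $N^3$ with an effective circle action without fixed points. Its base is the oriented orbifold $O=N^3/S^1$, and its Euler number is $e(N)=\frac1{2\pi}\int_O d\theta$, where $\theta$ is any connection form.

\medskip\noindent
{\bf Main Theorem:} {\it Let $N^3$ be a Seifert manifold with $e(N)\ne0$. Suppose that
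\begin{enumerate}
\item[(a)] the base has genus $\gamma\ge1$ and there is at most one exceptional fibre, or
\item[(b)] the base has genus zero and there are three exceptional fibres, of orders $2$, $3$ and $p\ge2$.
\end{enumerate}
Then, for every spin structure, $N^3$ carries a sequence $(g_j,\psi_j,\lambda_j)$ of smooth non-trivial solutions of the Einstein-Dirac equation. Their scalar curvatures $S_j$ are non-positive and not constant, and
$$\vol(N^3,g_j)^{-1/3}\int_{N^3}S_j\;\longrightarrow\;-\infty .$$
In particular, they represent infinitely many homothety classes of metrics.}

\medskip\noindent
{\bf Remark:} Case (a) contains all non-trivial principal circle bundles over surfaces of positive genus. Hence every closed 3-manifold with geometry $Nil$ or $\widetilde{SL}_2(\R)$ has a finite covering that carries solutions (see [Sc]). Case (b) contains the Brieskorn homology spheres $\Sigma(2,3,p)$, which are aspherical for $p\ge7$. By [F], none of these aspherical manifolds has a non-trivial solution with constant scalar curvature.

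\medskip\noindent
{\bf Remark:} Our metrics are $S^1$-invariant, and $\psi$ has a large weight under the circle action. When the weight tends to infinity, the equation becomes a Ginzburg-Landau problem on a surface with a cylindrical end, whose Gaussian curvature is determined by the Ginzburg-Landau field. We find a minimizer of negative energy. The negative sign makes the fibres shrink along the end. This confines the spinor field, and it allows the end to be closed by an almost flat solid torus.

Perturbation from a non-relativistic limit was used for spherically symmetric Lorentzian solutions by Rota Nodari [RN] and Stuart [St]; there the limit is the Choquard equation. We also use the Kaluza-Klein reduction, Topping's isoperimetric inequality [T], a test function argument in the spirit of the Yamabe problem, and the methods of Nehari and Lyapunov-Schmidt.

\section{The reduction of the Einstein-Dirac equation to a surface}

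Let $T^2=\mathbb C/\Z[e^{\pi i/3}]$ and $\Sigma=T^2\setminus\{0\}$. The group $\Z_6$ acts by rotations. {\it All functions and tensors on $\Sigma$ are assumed to be $\Z_6$-invariant.} Fix a metric $g_0$ in the flat conformal class and a smooth proper function $t\ge0$ such that $\{t\ge1\}$ is a half cylinder with holomorphic coordinate $t+iy$ and
$$g_0=dt^2+dy^2,\qquad y\in\R/2\pi\Z .$$
Only the Fourier modes $e^{iny}$ with $n\in6\Z$ occur there. Unless otherwise stated, norms, integrals and $\Delta=\mathrm{div\,grad}$ refer to $g_0$. Its curvature $K_0$ has compact support, and $\int K_0=-2\pi$. Put $H^j_\delta=e^{-\delta t}H^j(\Sigma)$ and $L^2_\delta=H^0_\delta$. For $0<\delta<6$, the operator $\Delta$ maps $H^2_\delta$ isomorphically onto the functions in $L^2_\delta$ with integral zero.

Adding to $\Sigma/\Z_6$ a cone point $o$ of order $p\ge2$, we obtain a sphere $O_p$ with cone points of orders $2,3,p$. For a large integer $k$ we define $\nu$ and $\ep$ by
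$$\nu=\frac6p\le3,\qquad \ep^{-3}=k+\frac12-\frac p{12}.$$
Then $e^{-\nu(t+iy)}$ is a uniformizing coordinate at $o$.

The unknowns are real functions $\phi,\sigma,\xi$ on $\Sigma$ and a pair $\Psi=(\alpha,\beta)$, where $\alpha$ is a complex function and $\beta$ is a $(0,1)$-form. Let $P_\xi\alpha=\sqrt2\,e^{-\xi}\bar\partial(e^\xi\alpha)$ and $\nabla^\xi=d-i*d\xi$. We recall the Bochner-Kodaira identity
\begin{equation}\label{BK}
\int|P_\xi\alpha|^2=\int|\nabla^\xi\alpha|^2-\int(\Delta\xi)|\alpha|^2 .
\end{equation}
With the abbreviations
$$f=1+\ep^2\phi,\qquad F=\Delta\xi+\tfrac12K_0,\qquad r=|\alpha|^2+\ep^2|\beta|^2$$
we introduce the Lagrangian
\begin{align*}
\mathcal L_\ep={}&2\phi(\Delta\sigma-K_0)+\tfrac12f^3e^{-2\sigma}F^2+\tfrac14fe^{-\sigma}Fr\\
&-\frac{e^\sigma}f\big(\phi|\alpha|^2+(1+f)|\beta|^2\big)+2\,\mathrm{Re}\langle P_\xi\alpha,\beta\rangle .
\end{align*}
Define functions $c,U,V$ by
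\begin{equation}\label{c}
F=\frac{ce^{2\sigma}}{f^3}-\frac{e^\sigma r}{4f^2},\qquad
U=\frac{e^\sigma}f\Big(\frac c{4f}-\phi\Big),\qquad
V=\frac{e^\sigma}f\Big(1+f-\frac{\ep^2c}{4f}\Big),
\end{equation}
and a vector field $J$ by $du(J)=2\sqrt2\,\mathrm{Re}\langle\alpha\,\bar\partial u,\beta\rangle$ for real functions $u$. Varying $\sigma,\phi,\xi,\alpha,\beta$ in turn, we obtain the Euler-Lagrange equations
\begin{align}
\Delta\phi-\frac{c^2e^{2\sigma}}{2f^3}&=\tfrac12\big(V|\beta|^2-U|\alpha|^2\big),\label{E1}\\
\Delta\sigma+\frac{3\ep^2c^2e^{2\sigma}}{4f^4}&=K_0+\frac{e^\sigma}{2f^2}\big(|\alpha|^2-\ep^2|\beta|^2\big)+\ep^2\Big(\frac{ce^\sigma r}{4f^3}-\frac{r^2}{64f^2}\Big),\label{E2}\\
\Delta c&=\mathrm{div}\,J,\label{E3}\\
P_\xi^*\beta+U\alpha&=\frac r{16f}\,\alpha,\label{E4}\\
P_\xi\alpha-V\beta&=\frac{\ep^2r}{16f}\,\beta .\label{E5}
\end{align}
We call the fields {\it admissible} if $\inf f>0$ and, for some $\delta>0$,
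$$\Psi\in H^2_\delta,\qquad \phi,\;\; c,\;\;\sigma+\nu t,\;\;\xi-\nu(k+\tfrac12)t\;\in\;H^2_\delta\oplus\R .$$
The slope of $\xi$ required here corresponds to the flux condition
\begin{equation}\label{flux}
\int_\Sigma F=2\pi\nu\,\ep^{-3}.
\end{equation}
The slopes of all fields are fixed. Therefore no boundary terms occur when $\int\mathcal L_\ep$ is varied among admissible fields.

\medskip\noindent
{\bf Proposition 1:} {\it Let $N^3$ be as in the Main Theorem, with a spin structure. There are $p\ge2$ and infinitely many positive integers $k$ such that every admissible solution of (\ref{E1})--(\ref{E5}) defines a smooth solution of (\ref{ED}) on $N^3$ with $|\lambda|=1/\ep$ and $S=-r/(fe^\sigma)$.}

\medskip\noindent
{\it Proof.} A change of the orientation or of the Clifford module reverses the signs of both $D$ and $T_\psi$. So we may assume that $e(N)>0$, and that $e_1e_2e_3$ acts as $-1$ for an oriented frame.

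{\it The base.} There is an orbifold covering $O\to O_p$, of some degree $d$, with a single point over $o$. This point has order $p_1=p/d$, and we again call it $o$. In case (b) we take the identity. In case (a) we triangulate $O$ with a single vertex, placed at the cone point if there is one. There are $4\gamma-2$ triangles. The orbifold $O_p$ is obtained from an equilateral triangle by dividing by its rotations and folding the edge at its midpoint. Mapping each triangle in this way gives a covering with $d=12\gamma-6$ and $p=dp_1$.

{\it Regularity at $o$.} On the uniformizing disc we replace $g_0,\sigma,\xi,\alpha,\beta$ by
$$e^{-2\nu t}g_0,\quad \sigma+\nu t,\quad \xi-\nu(k+\tfrac12)t,\quad e^{\nu t/2-ik\nu y}\alpha,\quad e^{-\nu t/2-ik\nu y}\beta .$$
This leaves the Lagrangian density unchanged, and the new background metric is the flat metric of the disc. The new fields $\phi,\sigma,\xi,c$ are bounded, and the new $\Psi$ lies in $L^q$ for some $q>4$. Thus (\ref{E4}) and (\ref{E5}) hold across the origin and form a Dirac equation with a potential in $L^{q/2}$. Since $q/2>2$, the field $\Psi$ is continuous. Isolated singularities of bounded harmonic functions are removable, so the Poisson equations for $\phi,\sigma,c,\xi$ also hold across the origin. By elliptic regularity all fields are smooth. We pull them back to $O$.

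{\it The metric and the spinor field.} The circle action lifts to spinors, possibly after doubling the period. Its weights $m$ run through $\Z$ or $\Z+\frac12$. For an invariant metric let $e_3$ be the vertical unit vector. The spinor fields of weight $m$ with $ie_3\cdot\psi=\psi$ are the sections of an orbifold line bundle $E_m$ over $O$ of degree $m\,e(N)-\frac12\chi(O)$. Those with $ie_3\cdot\psi=-\psi$ are the $(0,1)$-forms with values in $E_m$.

If $m$ increases by one, the isotropy character of $E_m$ at each cone point is multiplied by a faithful character. Hence, for all $m$ in a suitable class modulo $6$, the isotropy is trivial away from $o$. For these $m$ the number $k=p_1\deg E_m$ is an integer. Since $\chi(O)=d(\frac1p-\frac16)$, we have
\begin{equation}\label{m}
\ep^{-3}=p_1\,e(N)\,m .
\end{equation}
Now (\ref{flux}) says that $\int_OF=2\pi m\,e(N)$. So there is a smooth connection form $\theta$ on $N^3$ with $m\,d\theta=F\,dA_{g_0}$.

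Together with the Levi-Civita connection of $g_0$, it induces on $E_m$ over $O\setminus\{o\}$ a connection with the same curvature $F-\frac12K_0$ as $\nabla^\xi$. The two differ by a flat bundle over a once-punctured surface. Its holonomy can be removed by adding to $\theta$ a closed 1-form on $O$. We can then identify the two bundles with their connections, and we set
\begin{equation}\label{ansatz}
g=e^{2\sigma}g_0+(\ep mf)^2\,\theta^2,\qquad \psi=\Big(\frac{\ep}{fe^\sigma}\Big)^{1/2}(\alpha,\ep\beta),\qquad \lambda=\frac1\ep .
\end{equation}
The metric $g$ is smooth on $N^3$, and $\psi$ is bounded.

{\it The equations.} Let $\bar K$ and $\bar\Delta$ belong to $\bar g=e^{2\sigma}g_0$, and put $\mathfrak b=\ep fe^{-2\sigma}F$. In an invariant orthonormal frame the structure equations give
$$S=2\bar K-\frac{2\bar\Delta f}f-\frac{\mathfrak b^2}2,\qquad
(D\psi,\psi)=\sum_{i=1}^3(e_i\cdot e_i(\psi),\psi)+\frac{\mathfrak b}4|\psi|^2 .$$
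After multiplication by $fe^{2\sigma}$, the term $i=3$ equals $e^\sigma(|\alpha|^2-\ep^2|\beta|^2)/f$, and the terms $i=1,2$ give $2\ep^2\mathrm{Re}\langle P_\xi\alpha,\beta\rangle$ up to a divergence. Hence the functional
$$W(g,\psi)=\int_{N^3}S+\lambda|\psi|^2-(D\psi,\psi)$$
of [KimF, Theorem 2.4] has the same first variation as $-2\pi m\ep^3\int_O\mathcal L_\ep$ under compactly supported variations of our fields. The variations of $\Psi$ give $D\psi=\lambda\psi$ away from the fibre over $o$. Since $\psi$ is bounded, this equation holds everywhere, and $\psi$ is smooth.

The invariant tensor $\mathcal E=Ric-\frac12Sg-\frac14T_\psi$ is now divergence free, and the variation of $W$ is $-\int\langle\mathcal E,\dot g\rangle$ (see [KimF, Section 2]). Its components are local expressions in our fields, so they descend to $O_p$. The variations of $\phi$ and $\sigma$ show that $\mathcal E(e_3,e_3)$ and the horizontal trace of $\mathcal E$ vanish. The variations of $\xi$ show that the 1-form $f^2\mathcal E(e_3,\cdot)$ is closed. It is also coclosed, because $fe_3$ is a Killing field. As $O_p$ is a sphere, this form vanishes.

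Consequently $f\mathcal E$ is a trace free and divergence free tensor on $O_p$. It is the real part of a quadratic differential on the sphere with at most three simple poles, and so it is zero. \qed

\section{The limit equation}

In this section $\ep=0$. Then (\ref{E5}) gives $\beta=\frac12e^{-\sigma}P_\xi\alpha$, and $\phi$ is a Lagrange multiplier for the constraint
\begin{equation}\label{con}
\Delta\sigma=K_0+\tfrac12e^\sigma|\alpha|^2 .
\end{equation}
What remains of $\int\mathcal L_0$ is the energy
$$\mathcal H=\int\tfrac12e^{-\sigma}|P_\xi\alpha|^2+\tfrac12e^{-2\sigma}F^2+\tfrac14e^{-\sigma}F|\alpha|^2 .$$

Put $\mathcal Y=\{u\in L^2:(1+t)u\in L^1\}$. Let $\mathcal X$ be the set of triples $(\alpha,F,\sigma)$ that satisfy (\ref{con}) and
$$\alpha\in H^1,\qquad \sqrt t\,\alpha\in L^2,\qquad F\in L^2,\qquad \sigma\in L^\infty,\qquad\Delta\sigma\in\mathcal Y .$$
Here $\xi$ is the solution of $\Delta\xi=F-\frac12K_0$ of polynomial growth, which is unique up to a constant. Its differential is the sum of a form in $H^1$ and a form bounded by $C\sqrt{1+t}$. The function $\sigma$ has a limit $\sigma_\infty$ at the end.

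On bounded functions with Laplacian in $\mathcal Y$, the operator $\Delta-\frac12e^\sigma|\alpha|^2$ is injective and has index zero. So $\mathcal X$ is a Banach manifold with local coordinates $(\alpha,F)$, and the triples with $\alpha\in C_c^\infty$ are dense in it. By the maximum principle, $\alpha$ determines $\sigma$. The function $\mathcal H$ is smooth on $\mathcal X$ and strictly convex in $F$. The scaling $(\alpha,F,\sigma)\mapsto(e^{-s/2}\alpha,F,\sigma+s)$ preserves
$$\mathcal J=\frac1\pi\,e^{2\sigma_\infty}\,\mathcal H .$$

The metric $\bar g=e^{2\sigma}g_0$ has an asymptotically cylindrical end of circumference $2\pi e^{\sigma_\infty}$. Put
$$\varphi=e^{-\sigma/2}\alpha,\qquad\rho=|\varphi|^2,\qquad\zeta=\xi+\tfrac12\sigma,\qquad B=\bar\Delta\zeta=e^{-2\sigma}F+\tfrac14\rho .$$
In these terms the constraint and the energy are
\begin{equation}\label{GL}
\bar K=-\frac\rho2,\qquad \int\rho\,dA_{\bar g}=4\pi,\qquad
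2\mathcal H=\int\Big(|P_\zeta\varphi|_{\bar g}^2+B^2-\frac{\rho^2}{16}\Big)dA_{\bar g}.
\end{equation}
A minimizing sequence for $\mathcal J$ could escape along the end. We shall exclude this below the level $-\frac1{144}$.

\medskip\noindent
{\bf Lemma 1:} $\inf\mathcal J\le\frac1{32}\big(\log2-\frac{15}{16}\big)<-\frac1{144}$.

\medskip\noindent
{\it Proof.} Take the hyperbolic quadrilateral with three right angles and one angle $\pi/3$ in which one side at the vertex opposite to the acute angle has length $\pi/12$. The other side at this vertex has length $\ell$, where $\sinh\ell\,\sinh\frac\pi{12}=\frac12$. In particular $\sinh\ell>1$. Doubling along all sides except the one of length $\pi/12$ gives a disc with cone points of orders 2 and 3. Its $\Z_6$-covering is a one-holed torus whose geodesic boundary has length $\pi$ and a collar of width $\ell$.

Remove the collar of width $\mathrm{arsinh}\,1$ and multiply the metric by 2. The resulting surface has curvature $-\frac12$ and area $2\pi$. Attach to it the end
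$$d\tau^2+w^2dv^2,\qquad w=1+e^\tau,\qquad\tau\le0,\qquad v\in\R/\pi\Z .$$
The two metrics agree to second order at $\tau=0$. A sphere with three marked points has only one conformal structure, so we obtain a conformal metric $\bar g$ on $\Sigma$, with $e^{\sigma_\infty}=\frac12$.

Put $\varphi=\sqrt{-2\bar K}$. On the end we have $\rho=2H$, where $H=e^\tau/w\in(0,\frac12]$. Let $\zeta$ be constant on the compact part, and let $w\,\partial_\tau\zeta=H-\frac12$ on the end. There $|P_\zeta\varphi|=\varphi H(1-H)$ and $B=H(1-H)^2$. Using $w\,d\tau=dH/(H(1-H)^2)$ we find
$$2\mathcal H=\pi\int_0^{1/2}\Big(2H^2+H(1-H)^2-\frac{H}{4(1-H)^2}\Big)dH-\frac{2\pi}{16}=\frac\pi4\Big(\log2-\frac{15}{16}\Big).$$
This gives $\mathcal J=\frac1{32}(\log2-\frac{15}{16})=-0.0076\ldots$ \qed

The lower bound for escaping sequences rests on the following inequality.

\medskip\noindent
{\bf Theorem 1 (see [T]):} {\it Let $G$ be a smoothly bounded disc of area $A$ and boundary length $L$ in a complete oriented Riemannian surface. Let $K^*$ be the decreasing rearrangement of the Gaussian curvature of $G$. Then}
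$$4\pi A\le L^2+2\int_0^A(A-x)K^*(x)\,dx .$$

Suppose that $\alpha\in C_c^\infty$ and $\sigma_\infty=0$. We divide all lengths and areas of $\bar g$ by $2\pi$, and write
$$da=\frac{dA_{\bar g}}{2\pi},\qquad Q=\int\rho^2\,da,\qquad X=\int|d\sqrt\rho\,|_{\bar g}^2\,da .$$

\noindent
{\bf Lemma 2:} {\it Let $s>0$ be a regular value of $\rho$, let $L$ be the boundary length of $\Omega=\{\rho>s\}$, and put $n=n(s)=\int_\Omega\rho\,da\le2$. Then $L^2\ge\min(1,4n^2/Q)$. If $\Omega$ misses a closed geodesic of the flat torus $T^2$, then}
\begin{equation}\label{iso}
L^2\ge4\min\Big(1,\frac{n^2}Q\Big)+\frac{4n^3}{9Q}.
\end{equation}

\noindent
{\it Proof.} For $G\subset\Sigma$ let $\rho_G^*$ be the decreasing rearrangement of $\rho|_G$, and put
$$I(G)=\int x\rho_G^*(x)\,dx=\frac12\int_0^\infty\mathrm{area}\,(G\cap\{\rho>s'\})^2\,ds' .$$
The second expression shows that $\sqrt I$ is monotone and subadditive. The Cauchy-Schwarz inequality gives $\mathrm{area}\,(\Omega)\ge n^2/Q$, and also
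$$x_0n-I(\Omega)\le\int(x_0-x)_+\,\rho^*_\Omega\,dx\le\sqrt{Qx_0^3/3}.$$
With $x_0=4n^2/(3Q)$ we obtain $I(\Omega)\ge4n^3/(9Q)$.

For a disc $G\subset T^2$, Theorem 1 yields
\begin{equation}\label{disc}
L(\partial G)^2\ge2\,\mathrm{area}\,(G)+I(G)\ \text{ if }0\notin G,\qquad L(\partial G)^2\ge1+I(G)\ \text{ if }0\in G .
\end{equation}
In the second case the end is eventually a flat cylinder of radius one. We cut it off far out, attach convex caps converging to the unit hemisphere, and apply Theorem 1 to the capped disc.

The boundary curves of $\Omega$ are disjoint and are permuted by $\Z_6$. A non-contractible simple curve in $T^2$ has non-zero intersection number with its rotation. Hence each boundary curve bounds a disc in $T^2$. Let $G_i$ be the maximal discs of this kind. Their complement is connected, so it lies in $\Omega$ or is disjoint from $\Omega$. If it lies in $\Omega$, then $\Omega$ meets every closed geodesic, and some $G_i$ contains $0$. Thus $L\ge1$.

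Otherwise $\Omega\subset\bigcup G_i$. Suppose that no $G_i$ contains $0$. Since $0$ is the only fixed point of $\Z_6$, each $G_i$ has at least two distinct images. By (\ref{disc}) and Minkowski's inequality, $L^2\ge4\,\mathrm{area}\,(\Omega)+I(\Omega)$.

Suppose finally that $0\in G_1$. Points just inside $\partial G_1$ belong to $\Omega$, and points near $0$ do not. So a second boundary curve surrounds $0$, and $L\ge1+\sqrt{1+I(\Omega)}$. This implies $L^2\ge4+I(\Omega)$. \qed

\noindent
{\bf Proposition 2:} {\it The infimum of $\mathcal J$ is attained, and the minimizers with $\sigma_\infty=0$ form a compact subset of $\mathcal X$.}

\medskip\noindent
{\it Proof.} By density it suffices to show that every minimizing sequence with $\alpha\in C_c^\infty$ and $\sigma_\infty=0$ has a convergent subsequence. We suppress the index and assume $\mathcal J<0$. From (\ref{BK}), (\ref{GL}) and Kato's inequality we obtain, for $0\le\vartheta\le1$,
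\begin{equation}\label{low}
\mathcal J\ge\vartheta X+\int\Big(B^2-\vartheta B\rho-\frac{\rho^2}{16}\Big)da\ge\vartheta X-\Big(\frac{\vartheta^2}4+\frac1{16}\Big)Q .
\end{equation}
Suppose that $L^2\ge\Gamma(n)$ for all regular values $s>s_0$. The coarea formula and the Cauchy-Schwarz inequality then give
\begin{equation}\label{coarea}
Q-2s_0\le\int_{s_0}^\infty n(s)\,ds\le\int\frac{n(\rho)\,|d\rho|_{\bar g}}{\sqrt{\Gamma(n(\rho))}}\,da\le2\Big(X\int_0^2\frac{n^2\,dn}{\Gamma(n)}\Big)^{1/2}.
\end{equation}
The first inequality of Lemma 2 therefore yields $Q^2\le X(2Q+\frac{32}3)$, while (\ref{low}) with $\vartheta=1$ yields $X<\frac5{16}Q$. Hence $Q$ and $X$ are bounded, and so are the three terms of $\mathcal H$ in (\ref{GL}).

{\it The sequence does not escape.} Fix a compact band $Z\subset\Sigma$ of parallel closed geodesics of $T^2$. Assume that $\rho\to0$ in $L^1(Z,g_0)$ along a subsequence. Since $X$ is bounded, $\rho\to0$ in $W^{1,1}(Z)$. So there are closed geodesics on which $\max\rho\to0$, and we may use (\ref{iso}) in (\ref{coarea}) with $s_0\to0$.

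Pass to limits of $X$ and $Q$. Lemma 1 and (\ref{low}) with $\vartheta=0$ give $x:=1/(9Q)<1$. We obtain $Q\le4RX$, where
$$R=\frac1Q\int_0^2\frac{n^2\,dn}{4\min(1,n^2/Q)+4xn^3}\le\frac34\log(1+8x)+\frac14\int_0^2\Big(1-\frac{n^2}Q\Big)_+dn .$$
If $Q\ge1$, then $R\le\frac34\log\frac{17}9+\frac12<1$. If $Q\le1$, the last term is at most $\frac16$. Estimating the logarithm by its tangent at $x=\frac12$, we then find
$$R\le\tfrac16+\tfrac34\log5-\tfrac35+\tfrac65x\le\tfrac45+\tfrac65x,\qquad \big(\tfrac45+\tfrac65x\big)^2(1-x)\le\tfrac{80}{81}.$$
In both cases $X\ge\frac14Q\sqrt{1-x}$. Now (\ref{low}) with $\vartheta=\frac12\sqrt{1-x}$ gives $\inf\mathcal J\ge-\frac1{16}Qx=-\frac1{144}$. This contradicts Lemma 1.

{\it Convergence.} The density $\mu=\frac12e^\sigma|\alpha|^2=\frac12\rho e^{2\sigma}$ has integral $2\pi$. The Green function of $T^2$ gives
$$2\pi\sigma(z)=\int\Big[\big(t(z')-t(z)\big)_++\log\min\big(1,\mathrm{dist}(z,z')\big)\Big]\mu(z')+O(1).$$
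If $\int t\mu\to\infty$ along a subsequence, then $\sigma\to\infty$ and $\rho\to0$ in measure on $Z$. As $X$ is bounded, this implies $\rho\to0$ in $L^1(Z)$, which we have excluded. Thus $\int t\mu$ is bounded, and $\sigma$ is bounded above. Then $\int\mu^2\le CQ$, so $\sigma$ is also bounded below.

It follows that $F$, $P_\xi\alpha$, $|\alpha|^2$ and $\sqrt{1+t}\,\alpha$ are bounded in $L^2$. By (\ref{BK}), $\alpha$ is bounded in $H^1$. Along a subsequence, $F$ and $\alpha$ converge weakly, $\alpha$ converges strongly in $L^2\cap L^4$, and $\sigma$ converges locally uniformly. The limit lies in $\mathcal X$ and satisfies $\mathcal H\le\pi\inf\mathcal J<0$. From
$$2\pi\sigma_\infty=\int_{t=1}\sigma\,dy-\int(t-1)_+\,\mu$$
and Fatou's lemma, the limit has $\sigma_\infty\ge0$. So it is a minimizer, and equality holds in both estimates. Hence $F$, $P_\xi\alpha$ and $\sqrt t\,\alpha$ converge strongly in $L^2$. By (\ref{BK}) the subsequence converges in $\mathcal X$. \qed

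Now consider
$$\mathcal I=\mathcal H-4\pi e^{\sigma_\infty}.$$
On a scaling orbit with $\mathcal H\ge0$ this function has no critical point. On an orbit with $\mathcal H<0$ it has exactly one, a non-degenerate maximum with value $-6\pi(-\mathcal J/2)^{1/3}$. These maxima form a hypersurface $\mathcal N\subset\mathcal X$. By Proposition 2, the set $\mathcal M$ of minimizers of $\mathcal I|_{\mathcal N}$ is compact and non-empty. It consists of critical points of $\mathcal I$.

\medskip\noindent
{\bf Lemma 3:} {\it Each point of $\mathcal M$ gives a smooth solution of (\ref{E1})--(\ref{E5}) with $\ep=0$. With $b=\sigma_\infty$ and a suitable constant $a$, the fields
$$\Psi,\qquad c,\qquad\sigma-b,\qquad\phi-a+e^bt$$
lie in $H^3_1$. Their norms, and the numbers $a,b$, are bounded on $\mathcal M$.}

\medskip\noindent
{\it Proof.} There is a unique Lagrange multiplier $\phi\in\mathcal Y^*=L^2+(1+t)L^\infty$. It depends continuously on the point of $\mathcal M$, and the equations hold weakly. By (\ref{E1}) we have $\Delta\phi\in L^1$. Varying $\sigma$ by a constant gives $\int\Delta\phi=-2\pi e^b$. Hence the mean of $\phi$ over the circle at height $t$ is $-(e^b+o(1))t$, and the remainder is bounded in $L^2$ on each unit segment of the cylinder. Both statements are uniform on $\mathcal M$.

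The function $\alpha$ lies in the kernel of
$$\tfrac12P_\xi^*e^{-\sigma}P_\xi+\tfrac14e^{-\sigma}F-e^\sigma\phi .$$
Potentials that are bounded in $L^2$ on unit segments have relative form bound zero. So by (\ref{BK}) the form of this operator is at least $C^{-1}\int|\nabla^\xi u|^2+t|u|^2$ for $u$ supported far out. Testing the equation with $\alpha$ times truncated exponential weights shows that $\alpha\in H^1_\delta$ for every $\delta$.

Now (\ref{E4}) puts $\beta$ locally in every $L^q$, and (\ref{E3}) shows that $c$ and $F$ are locally bounded. Elliptic estimates on unit segments, whose constants grow polynomially in $t$, give smoothness and the decay of all derivatives of $\Psi$. Since $c\in L^2$, the remaining claims follow from (\ref{E3}), (\ref{E1}) and (\ref{E2}) by separation of variables. \qed

\section{Proof of the Main Theorem}

Fix $p\geq 2$. We construct admissible solutions near $\mathcal M$ for all large $k$. No non-degeneracy of the points of $\mathcal M$ is needed. We shall write the system as a fixed point equation for
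$$x=(\Psi,q_1,q_2,a,b)\in\mathcal Z=H^2_\delta\times L^2_\delta\times L^2_\delta\times\R^2 .$$
The number $0<\delta<\frac13\min(1,\nu)$ will be chosen in Lemma 5. By Lemma 3, with $q_1=\Delta\phi$ and $q_2=\Delta\sigma$, the set $\mathcal M$ is a compact subset of $\mathcal Z$. Let $\mathcal U$ be a small bounded neighbourhood of it.

Consider a family of $C^1$ maps from $\mathcal U$ to $H^2_{loc}(\Sigma)$, indexed by $\ep$ and including $\ep=0$. We call it {\it tame} if the following holds for the maps and their first derivatives:
\begin{itemize}
\item their norms over $\{t\le T\}$ are bounded by a polynomial in $T$, uniformly in $x$ and $\ep$;
\item for each $T$ they converge over $\{t\le T\}$ as $\ep\to0$, uniformly in $x$.
\end{itemize}
Sums and products of tame families are tame. A tame factor can be absorbed by an arbitrarily small loss of exponential weight.

\subsection*{The model for the end}

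For an additional parameter $s$ in a compact subset of $(0,\infty)$, define $h(t)>1$ by
$$h'=-\nu(1-h^{-2}),\qquad h(0)=\frac{\nu(1+\ep^2a)}{\ep^2s},$$
and put
$$f_*=1+\ep^2\phi_*=\frac{\ep^2s}\nu\,h,\qquad e^{2\sigma_*}=e^{2b}(1-h^{-2}),\qquad c_*=\frac{2\ep^3s^2e^{-b}}\nu .$$
Then $\phi_*'=-s(1-h^{-2})$ and $\sigma_*'=-\nu h^{-3}$. Differentiating once more, we see that these fields solve (\ref{E1})--(\ref{E3}) on the cylinder with $\Psi=0$. Their curvature function is
\begin{equation}\label{Fstar}
F_*=\frac{\nu e^b}{\ep^3s}\,(h^{-2})' ,\qquad\text{so that}\qquad\int_\Sigma F_*=\frac{2\pi\nu e^b}{\ep^3s}\,\big(1+O(\ep^4)\big).
\end{equation}
Since $h\ge\max(1,h(0)-\nu t)$, we have $h^{-1}\le C\ep^2(1+t)$. The derivative of $h(t)$ with respect to $a$ or $s$ equals $h'(t)/h'(0)$ times that of $h(0)$, so it is $O(\ep^{-2})(1-h^{-2})$. Therefore $h^{-1}$, $\phi_*$, $\sigma_*$ and $1/f_*$ are tame. Their limits are $0$, $a-st$, $b$ and $1$, and we use these as the definitions for $\ep=0$.

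\subsection*{The gravitational field}

Given $x\in\mathcal U$, let $c=c_*+\tilde c$, where $\tilde c\in H^2_{2\delta}$ solves $\Delta\tilde c=\mathrm{div}\,J$. Fix a function $\kappa\ge0$ in $C_c^\infty(\Sigma)$ with $\kappa\not\equiv0$, such that $U+\kappa\ge1$ at all points of $\mathcal M$.

\medskip\noindent
{\bf Lemma 4:} {\it For small $\ep$ there are $u=(u_1,u_2)\in H^2_\delta$, $\tau\in\R^2$ and $s$, depending on $x\in\mathcal U$ in a $C^1$ way, such that $\phi=\phi_*+su_1/\nu$ and $\sigma=\sigma_*+u_2$ satisfy
\begin{equation}\label{grav}
\Delta\phi-\frac{c_*^2e^{2\sigma}}{2f^3}=q_1+\tau_1\kappa,\qquad\Delta\sigma+\frac{3\ep^2c_*^2e^{2\sigma}}{4f^4}=q_2+\tau_2\kappa .
\end{equation}
Define $F$ by (\ref{c}), and $\xi$ from $F$ as before. For $\ep>0$ these fields are admissible, and for $\ep=0$ we have $s=e^b$. The families $s,\tau,\phi,e^\sigma,1/f,c$ and $d\xi$ are tame.}

\medskip\noindent
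{\it Proof.} At first we treat $s$ as a parameter. We have $f=f_*(1+u_1/h)$. After multiplying the first equation by $\nu/s$, the linearization at $u=0$ is $\Delta-\mathcal A$, where
$$\mathcal A=\nu^2(1-h^{-2})h^{-3}\begin{pmatrix}-6h^{-1}&4\\12h^{-2}&-6h^{-1}\end{pmatrix},\qquad|\mathcal A|\le3\nu^2\le27,\qquad\int_0^\infty|\mathcal A|\,dt\le C .$$
We claim that $(u,\tau)\mapsto(\Delta-\mathcal A)u-\tau\kappa$ has a uniformly bounded inverse from $L^2_\delta$ to $H^2_\delta\times\R^2$.

Suppose first that $u$ is supported in the cylinder and $(\Delta-\mathcal A)u=q$. The Fourier modes decouple. On the non-constant modes, $\|\Delta u\|_{L^2_\delta}\ge(36-\delta^2)\|u\|_{L^2_\delta}$, which dominates $\mathcal A$. The constant mode satisfies
$$u(t)=\int_t^\infty(t'-t)(\mathcal Au+q)(t')\,dt' .$$
Gronwall's inequality gives $\sup e^{\delta t}|u|\le C\|q\|_{L^2_\delta}$, and hence $\|\mathcal Au\|_{L^2_\delta}\le C\|q\|_{L^2_\delta}$. Altogether $\|u\|_{H^2_\delta}\le C\|q\|_{L^2_\delta}$.

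On $\{t\le2/\ep\}$ the matrix $\mathcal A$ tends uniformly to zero, and $(u,\tau)\mapsto\Delta u-\tau\kappa$ is invertible. A cut-off function of $\ep t$ combines the two estimates with an error $O(\ep)$. The index is zero, so the claim follows.

On bounded subsets of $H^2_\delta$, the terms of higher order in $u$ carry the factor $\sup h^{-3}e^{-\delta t}$, which tends to zero. The contraction principle gives a solution $(u,\tau)$ which is bounded in $H^2_\delta\times\R^2$, and is $C^1$ in all parameters for fixed $\ep$.

Differentiating the equation with respect to the parameters produces only polynomial factors in $t$. By the same linear estimate with weight $\delta/2$, the derivatives of $(u,\tau)$ are bounded in $H^2_{\delta/2}\times\R^2$. All terms containing $h^{-3}$ now tend to zero in $L^2_{\delta/4}$, together with their parameter derivatives. Hence $(u,\tau)$ converges in $C^1$, with values in $H^2_{\delta/4}\times\R^2$, to the solution for $\ep=0$.

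The difference $F-F_*$ is a sum of products of tame families with $u$, $\tilde c$ or $r$. Its integral is therefore bounded in $C^1$. By (\ref{Fstar}), the flux condition (\ref{flux}) takes the form $e^b/s=1+O(\ep^3)$, with the error measured in $C^1$. This determines $s=e^b+O(\ep^3)$. Since $h-1=O(e^{-2\nu t})$ for fixed $\ep>0$, the fields are admissible. Finally $F$ is tame, and separation of variables shows that $d\xi$ is tame. \qed

\subsection*{The Dirac operator}

With the fields of Lemma 4 as coefficients we form the symmetric operator
$$\mathcal D(\alpha',\beta')=\big(P_\xi^*\beta'+(U+\kappa)\alpha',\;P_\xi\alpha'-V\beta'\big).$$

\noindent
{\bf Lemma 5:} {\it Choose $\delta$, then $\mathcal U$, and then $\ep$ sufficiently small. For $0<\delta''<\delta'\le3\delta$ the operator $\mathcal D$ has an inverse from $H^1_{\delta'}$ to $H^2_{\delta''}$. It is $C^1$ in $x$ and converges in $C^1(\mathcal U)$ as $\ep\to0$.}

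\medskip\noindent
{\it Proof.} For $\Psi'=(\alpha',\beta')$ put
$$\omega=\min(1+t,\ep^{-2})^{1/2},\qquad M=\frac{\omega e^\sigma}f,\qquad\|\Psi'\|_\omega^2=\int\omega|\alpha'|^2+\omega^{-1}|\beta'|^2 .$$
The dual norm is $\|\cdot\|_{1/\omega}$. The function $c/f$ is bounded, and $-\phi$ is comparable to $\omega^2$ for large $t$. Hence $U+\kappa$ is comparable to $M\omega$, and $V$ is comparable to $M/\omega$. If $\mathcal U$ and $\ep$ are small, the constants here and in the next paragraph depend only on $\mathcal M$, $\kappa$ and $p$. Pairing $\mathcal D\Psi'$ with $(\alpha',-\beta')$, we obtain for compactly supported $\Psi'$
\begin{equation}\label{energy}
\|\sqrt M\,\Psi'\|_\omega^2\le C\,\|\mathcal D\Psi'\|_{1/\omega}\,\|\Psi'\|_\omega .
\end{equation}

For $\ep=0$ the function $M$ is bounded below. For $\ep>0$ define $t_\ep$ by $e^{\sigma_*(t_\ep)}=\ep^3$. Then $M\ge C^{-1}$ for $t\le t_\ep+1$. For $t\ge t_\ep$ we have $M\le C$, and $\omega$ is comparable to $1/\ep$. There (\ref{flux}), (\ref{Fstar}) and the decay of $F-F_*$ give
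$$d\xi=\nu(k+\tfrac12)\,dt+o(1).$$
The number $\nu(k+\frac12)$ has distance at least $\nu/2$ from $6\Z\subset\nu\Z$. Thus $P_\xi$ and $P_\xi^*$ are bounded below by $\nu/3$ on fields supported in $\{t\ge t_\ep\}$. We apply this to $\Psi'$, cut off between $t_\ep$ and $t_\ep+1$, and find
$$\|\Psi'\|_\omega\le C\|\sqrt M\,\Psi'\|_\omega+C\|\mathcal D\Psi'\|_{1/\omega}.$$
Together with (\ref{energy}) this gives $\|\Psi'\|_\omega\le C_0\|\mathcal D\Psi'\|_{1/\omega}$.

For a real function $v$ we have $\|[\mathcal D,v]\Psi'\|_{1/\omega}=\|\,|dv|\Psi'\|_\omega$. So the estimate extends to all $\Psi'$ for which both norms are finite, and $\mathcal D$ is invertible by duality. For the same reason the estimate persists, with constant $2C_0$, for the weights $e^{\delta'\min(t,T)}$ with $\delta'\le1/(2C_0)$. We choose $3\delta\le1/(2C_0)$ and let $T\to\infty$.

Elliptic estimates on unit segments lose only powers of $t$. This proves a uniform bound from $H^1_{\delta'}$ to $H^2_{\delta''}$. The coefficients of $\mathcal D$ are tame, so the resolvent identity, applied with intermediate weights, gives the remaining claims. \qed

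\subsection*{The reduction to finite dimension}

Choose functions $z_1,z_2,\ldots\in C_c^\infty(\Sigma,\mathbb C)$ that are linearly independent over $\R$ and whose real span is dense in $L^2$. For a number $l$ to be fixed below, let $\Pi\alpha\in\R^l$ have the components $\mathrm{Re}\int\alpha\bar z_j$, $j\le l$. For $x\in\mathcal U$ and $\Lambda\in\R^l$, $|\Lambda|<1$, define
$$\mathcal K_\ep(x,\Lambda)=\big(\Psi',\,q_1',\,q_2',\,a+\tau_1,\,b+\tau_2\big).$$
Here $\Psi'$ is given by
$$\mathcal D\Psi'=\Big(\kappa\alpha+\frac{r\alpha}{16f}+\sum_{j\le l}\Lambda_jz_j,\;\frac{\ep^2r\beta}{16f}\Big).$$
The functions $q_1',q_2'$ are the right-hand sides of (\ref{E1}), (\ref{E2}) after the terms with $c^2-c_*^2$ have been moved to the right, so that the left-hand sides are those of (\ref{grav}).

Each term in these expressions has compact support, or contains $\tilde c$ or at least two factors $\Psi$. All other factors are tame. By Lemmas 4 and 5, $\mathcal K_\ep\to\mathcal K_0$ in $C^1$ as maps into $\mathcal Z$. The derivative of $\mathcal K_0$ is compact, since it gains both decay and regularity.

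If $x=\mathcal K_\ep(x,\Lambda)$, then $\tau=0$, and (\ref{E1})--(\ref{E5}) hold with the additional term $\sum\Lambda_jz_j$ on the right of (\ref{E4}). For $\ep>0$, the derivative of $\int\mathcal L_\ep$ along admissible variations is therefore
\begin{equation}\label{dL}
2\,\Lambda\cdot\Pi\dot\alpha .
\end{equation}
For $\ep=0$, the same expression is the differential of $\mathcal I$ on $\mathcal X$. Indeed, the slope $-e^b$ of $\phi$ produces a boundary term which cancels the variation of $-4\pi e^{\sigma_\infty}$.

For a parameter $\eta$ in the unit sphere $S^{l-1}\subset\R^l$ we consider the system
\begin{equation}\label{LS}
x=\mathcal K_\ep(x,\Lambda),\qquad\Pi\alpha=\varsigma\eta,\qquad\Lambda\cdot\eta=0
\end{equation}
with unknowns $x$, $\Lambda$ and $\varsigma>0$. If $l$ is large, each point of $\mathcal M$ solves it with $\ep=0$, $\Lambda=0$ and $\eta=\Pi\alpha/|\Pi\alpha|$.

\medskip\noindent
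{\bf Lemma 6:} {\it For large $l$ the linearization of (\ref{LS}) is invertible at all these solutions, and the map $\eta:\mathcal M\to S^{l-1}$ is injective.}

\medskip\noindent
{\it Proof.} The linearization is a Fredholm operator of index zero. An element $(\dot x,\dot\Lambda,\dot\varsigma)$ of its kernel defines a tangent vector $v$ to $\mathcal X$ with $d^2\mathcal I(v,\cdot)=2\dot\Lambda\cdot\Pi$. Let $v_0$ generate the scaling. Both $\Pi v$ and $\Pi v_0$ are multiples of $\eta$, and $\dot\Lambda\cdot\eta=0$. Hence
$$d^2\mathcal I(v,v_0)=0,\qquad d^2\mathcal I(v,v)=0 .$$
The first equation says that $v$ is tangent to $\mathcal N$, where the Hessian is positive semi-definite. So $v$ lies in the null space of the Hessian, and $\dot\Lambda=0$.

The kernel thus consists of those $\dot x$ in the finite-dimensional space $\ker(\mathrm{Id}-\partial_x\mathcal K_0)$ for which $\Pi\dot\alpha\in\R\,\Pi\alpha$. For large $l$ this forces $\dot\alpha\in\R\alpha$. Then a suitable vector $v-s_0v_0$ changes only $F$, and
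$$d^2\mathcal I(v-s_0v_0,v-s_0v_0)=s_0^2\,d^2\mathcal I(v_0,v_0).$$
Since $\mathcal I$ is strictly convex in $F$ and $d^2\mathcal I(v_0,v_0)<0$, we obtain $v=0$. The linearization of (\ref{E1}) now reads $\Delta\dot\phi=\frac12e^\sigma|\alpha|^2\dot\phi$, with $\dot\phi$ bounded. Thus $\dot\phi=0$, and the kernel is trivial.

The kernel decreases with $l$, and invertibility is an open condition. So one $l$ serves for all of the compact set $\mathcal M$. The implicit function theorem then shows that $\eta$ is locally injective, and this persists when $l$ increases. Two points of $\mathcal M$ with positively proportional $\alpha$ lie on one scaling orbit, by convexity in $F$, and so they coincide. By compactness, $\eta$ is injective for large $l$. \qed

By Lemma 6 and the implicit function theorem, there is a compact, smoothly bounded neighbourhood $Y$ of $\eta(\mathcal M)$ in $S^{l-1}$ with the following property. For $\ep=0$ and all small $\ep$, the system (\ref{LS}) has a solution $(x_\ep,\Lambda_\ep,\varsigma_\ep)$ which is a $C^1$ function of $\eta\in Y$. For $\ep=0$ it extends the solutions given by $\mathcal M$, and it converges uniformly as $\ep\to0$.

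Let $\Phi_\ep(\eta)$ be the value of $\int\mathcal L_\ep$ at this solution if $\ep>0$, and the value of $\mathcal I$ if $\ep=0$. By (\ref{dL}) and (\ref{LS}),
$$\mathrm{grad}\,\Phi_\ep=2\varsigma_\ep\Lambda_\ep .$$
For $\ep=0$ we have $d\mathcal I(v_0)=-\Lambda_0\cdot\Pi\alpha=0$, so the solution lies in $\mathcal N$. Hence $\Phi_0$ takes its minimum exactly on $\eta(\mathcal M)$, which lies in the interior of $Y$.

Fix a component of $Y$ that meets $\eta(\mathcal M)$. The gradients converge uniformly. After subtracting constants, $\Phi_\ep\to\Phi_0$ uniformly on this component. Therefore $\Phi_\ep$ has an interior minimum for small $\ep$, and there $\Lambda_\ep=0$. We have found an admissible solution of (\ref{E1})--(\ref{E5}) for every large $k$. Its distance from $\mathcal M$ tends to zero.

Proposition 1 turns infinitely many of these into solutions on $N^3$. Along a subsequence, $S=-r/(fe^\sigma)$ converges locally uniformly on $\Sigma$ to the function $-\rho$ of a point of $\mathcal M$. This function is non-zero and decays at the end. So $\psi\not\equiv0$, and $S$ is not constant. By (\ref{ansatz}) and (\ref{GL}),
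\begin{equation}\label{total}
\int_{N^3}S=-2\pi m\ep\int_Oe^\sigma r=-\Big(\frac{4\pi^2d}3+o(1)\Big)m\ep ,
\end{equation}
whereas
$$\vol(N^3)=2\pi m\ep\int_Ofe^{2\sigma}\le Cm\ep^{-1}.$$
By (\ref{m}) the weight $m$ is proportional to $\ep^{-3}$. Hence $\vol^{-1/3}\int S\le-C^{-1}\ep^{-2/3}$, and the Main Theorem is proved. \qed

\section{The geometry of the solutions}

For a large weight $m$, the manifold $(N^3,g)$ consists of two parts. Over compact subsets of $O\setminus\{o\}$ the base metric converges, along a subsequence, to a complete metric of curvature $-\rho/2\le0$ with one cylindrical end. The fibres over this part have length of order $m^{2/3}$, and the spinor field is concentrated there.

The second part is a solid torus around the fibre over $o$. The spinor field decays exponentially into it, and the metric is close to the model of Section 4. This model is flat, and the circle acts on it by screw motions. Along a cylinder of length of order $m^{2/3}$ the fibres shrink linearly to bounded length, and then the base closes up.

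The number $\lambda\int S$ is invariant under homotheties. With the conventions of Section 2, formula (\ref{total}) gives
$$\lambda\int_{N^3}S=-\Big(\frac{4\pi^2d}{3}+o(1)\Big)\,m ,$$
where $d=12\gamma-6$ in case (a) and $d=1$ in case (b).

By [KimF, Theorem 3.6], $\psi$ is a weak Killing spinor outside its zero set. We have not shown that this set is empty. We also leave open the existence of non-trivial solutions on general Seifert manifolds, in particular those with Euler number zero, and on hyperbolic 3-manifolds.

\begin{thebibliography}{MMMM}
\bibitem[B]{B} F.A. Belgun, The Einstein-Dirac equation on Sasakian 3-manifolds, J. Geom. Phys. 37 (2001), 229--236.
\bibitem[F]{F} Th. Friedrich, Solutions of the Einstein-Dirac equation on Riemannian 3-manifolds with constant scalar curvature, J. Geom. Phys. 36 (2000), 199--210; arXiv:math/0002182.
\bibitem[Kim]{Kim} E.C. Kim, A local existence theorem for the Einstein-Dirac equation, arXiv:math/0209335.
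\bibitem[KimF]{KimF} E.C. Kim and Th. Friedrich, The Einstein-Dirac equation on Riemannian spin manifolds, J. Geom. Phys. 33 (2000), 128--172.
\bibitem[MM]{MM} A. Maalaoui and V. Martino, A conformally invariant Dirac-type equation on compact spin manifolds: the effect of the geometry, arXiv:2604.08738.
\bibitem[RN]{RN} S. Rota Nodari, Perturbation method for particlelike solutions of Einstein-Dirac equations, arXiv:0906.5043.
\bibitem[Sc]{Sc} P. Scott, The geometries of 3-manifolds, Bull. London Math. Soc. 15 (1983), 401--487.
\bibitem[St]{St} D. Stuart, Existence and Newtonian limit of nonlinear bound states in the Einstein-Dirac system, arXiv:0906.4661.
\bibitem[T]{T} P. Topping, The isoperimetric inequality on a surface, Manuscripta Math. 100 (1999), 23--33.
\end{thebibliography}
\end{document}
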